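# The exact range of the see–saw: all attainable neutrino masses and active–sterile mixing angles

Claude

*Autonomous unpublished manuscript*

**Abstract**

Necessary and sufficient conditions are found for given neutrino masses and Dirac masses to arise from a see–saw mass matrix. They hold for any number of active and sterile neutrinos and for arbitrary complex couplings, without any expansion in the ratio of mass scales. They are Horn's inequalities, applied to the odd–numbered and even–numbered masses. The attainable active–sterile mixing angles are determined exactly as well. Every allowed point is reached by a real mass matrix. For three active and three sterile neutrinos, the answer consists of one equality and twelve inequalities for the Dirac masses, and of one equality and eight inequalities for the angles.

PACS numbers: 14.60.Pq, 14.60.St, 02.10.Yn.

---

The see–saw mechanism [1] explains light active neutrinos by means of heavy sterile ones. In the lefthanded version proposed by Królikowski [2], the smallness of active masses and the decoupling of heavy states are obtained at leading order in the ratio of scales, with real symmetric mass blocks. For several generations, this leaves open which masses and mixings can actually occur together.

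Later work gives partial answers. General parametrizations [3] produce all mass matrices with a given spectrum, but leave the resulting range of Dirac masses and angles implicit. At leading order, two generations were treated analytically and three were studied for hierarchical Dirac masses [4]. Rigorous estimates of the spectrum and mixing follow from the min–max, Weyl and Davis–Kahan theorems [5]. Lower bounds on the mixing [6] and the cancellations needed to make it large [7] are known. Recently, exact singular–value bounds were derived for up to three sterile neutrinos [8]. To our knowledge, no list of conditions has been shown to be sufficient for three generations, even at leading order.

In this note we give complete lists for any number of generations. Statement A below relates the exact masses to the Dirac masses. Statement B gives the range of the leading–order formula of Ref. [2], and Statement C relates the exact masses to the mixing angles. One might expect CP–violating phases to enlarge the allowed regions. It turns out that real matrices already fill them.

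For $n$ active and $k$ sterile lefthanded fields, collected in a column $\psi_L$ of length $N=n+k$, the mass term is

$$
-\mathcal L_{\rm mass}=\tfrac12\,\overline{(\psi_L)^c}\,\mathcal M\,\psi_L+{\rm h.c.},\qquad
\mathcal M=\begin{pmatrix}0&\hat\mu\\ \hat\mu^T&\hat m_s\end{pmatrix}.\tag{1}
$$

Here $\hat\mu$ is a complex $n\times k$ matrix and $\hat m_s$ is complex symmetric. The lepton number assigned to the sterile fields plays no role below, so the results apply equally to the conventional see–saw. We work at tree level and omit the active–active block, as do the final see–saw formulae of Ref. [2]. Restoring it would shift each mass by at most its operator norm.

All lists are written in increasing order, and $\sigma(\cdot)$ denotes the list of singular values. The physical masses are $\lambda=\sigma(\mathcal M)$, and we call $\mu=\sigma(\hat\mu)$ the *Dirac masses*. If $\hat\mu$ has rank $n'<n$, then $n-n'$ active combinations are massless and drop out of (1). We may therefore take $\hat\mu$ of rank $n\le k$. We also assume $\lambda_1>0$; by continuity, the inequalities of Statement A, written as products, remain necessary without this assumption.

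For one generation, with mixing angle $\theta$, diagonalization gives

$$
\lambda_1\lambda_2=\mu^2,\qquad \tan^2\theta=\lambda_1/\lambda_2 ,\tag{2}
$$

and all positive $\lambda_1\le\lambda_2$ occur. We are going to extend these two exact relations.

For real lists $p,q$ of length $n$, let $p\boxplus q$ be the set of spectra of $P+Q$, where $P,Q$ are Hermitian with spectra $p,q$. To a subset $I=\{i_1<\dots<i_r\}$ of $\{1,\dots,n\}$ associate the partition $\pi(I)=(i_r-r,\dots,i_1-1)$. Three subsets $I,J,K$ of the same size $r$, $1\le r\le n$, form a *Horn triple* if the Littlewood–Richardson coefficient $c^{\pi(K)}_{\pi(I)\pi(J)}$ is nonzero. We write

$$
\begin{aligned}
y\succeq(p,q)\quad&\text{if}\quad \sum_{l\in K}y_l\ \ge\ \sum_{i\in I}p_i+\sum_{j\in J}q_j ,\\
y\preceq(p,q)\quad&\text{if}\quad \sum_{l\in K}y_{n+1-l}\ \le\ \sum_{i\in I}p_{n+1-i}+\sum_{j\in J}q_{n+1-j}
\end{aligned}\tag{3}
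$$

for all Horn triples. Both relations are symmetric in $p$ and $q$.

In any fixed unit of mass put $x_i=\ln\lambda_i$ and $y_i=\ln\mu_i^2$. Let $x^-$ consist of the $2n$ smallest entries of $x$, and $x^+$ of the $2n$ largest. For any list $z$, let $z_o$ and $z_e$ be its sublists at odd and even positions.

**A.** *Positive lists $\lambda$ and $\mu$ are the masses and Dirac masses of some matrix (1) if and only if*

$$
y\succeq(x^-_o,x^-_e)\qquad\text{and}\qquad y\preceq(x^+_o,x^+_e).\tag{4}
$$

*The matrix can then be chosen real, with eigenvalues $\lambda_1,-\lambda_2,\lambda_3,-\lambda_4,\dots$.*

The proof uses five published results.

(a) One has $y\in p\boxplus q$ if and only if $y\succeq(p,q)$ and $y\preceq(p,q)$. The matrices $P,Q$ can then be chosen real symmetric [9].

(b) The set $p\boxplus q$ equals the set of lists $\ln\sigma(AB)$, where $A,B$ are complex matrices with $\ln\sigma(A)=p$ and $\ln\sigma(B)=q$ [10].

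(c) If $z$ has length $2n$ and $(y_1,y_1,\dots,y_n,y_n)\in z\boxplus z$, then $y\in z_o\boxplus z_e$. This follows from a lemma of Fomin, Fulton, Li and Poon [11], and appears in this form in Ref. [12].

(d) Suppose that $p^-\le p^+$ and $q^-\le q^+$ entrywise, that $y\succeq(p^-,q^-)$, and that $y\preceq(p^+,q^+)$. Then $y\in p\boxplus q$ for some lists with $p^-\le p\le p^+$ and $q^-\le q\le q^+$. This interpolation result [13] is needed only for $k>n$.

(e) The spectrum $p$ of an $n\times n$ principal block of a Hermitian matrix of size $n+d$ with spectrum $z$ satisfies $z_i\le p_i\le z_{i+d}$. Conversely, every real symmetric matrix with such a spectrum $p$ is the leading block of a real symmetric matrix with spectrum $z$ [14].

By (a) and (b), Statement A has a simple meaning for $k=n$. The numbers $\mu_i^2$ must be the singular values of a product of two $n\times n$ matrices, one with singular values $\lambda_1,\lambda_3,\dots$ and the other with $\lambda_2,\lambda_4,\dots$. This is the matrix form of $\mu^2=\lambda_1\lambda_2$.

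To prove that (4) is necessary, we first derive a consequence of (b). *If $F$ is invertible and block triangular, with diagonal blocks $F_j$, then there is a Hermitian matrix $G$ with spectrum $\ln\sigma(F)$ whose diagonal blocks have spectra $\ln\sigma(F_j)$.*

For two blocks and $R=e^\rho$, write

$$
R\begin{pmatrix}F_1&0\\X&F_2\end{pmatrix}
=\begin{pmatrix}1&0\\0&RF_2\end{pmatrix}
\begin{pmatrix}1&0\\R^{-1}F_2^{-1}XF_1^{-1}&1\end{pmatrix}
\begin{pmatrix}RF_1&0\\0&1\end{pmatrix}.\tag{5}
$$

Applying (b) twice, we obtain Hermitian matrices $H_1,H_2,\Delta$ whose sum has spectrum $\rho+\ln\sigma(F)$. The spectrum of $H_j$ consists of $\rho+\ln\sigma(F_j)$ and zeros. The matrix $\Delta$ corresponds to the middle factor, so $\Delta\to0$ as $\rho\to\infty$.

For large $\rho$ we can write $H_j=Y_jY_j^\dagger$, where $Y_j$ has as many columns as $F_j$. The matrix $Y=(Y_1,Y_2)$ is square. The diagonal blocks of $G_\rho=Y^\dagger Y-\rho$ have spectra $\ln\sigma(F_j)$. The spectrum of $G_\rho$ is that of $YY^\dagger-\rho=H_1+H_2-\rho$, and so tends to $\ln\sigma(F)$. Thus $G_\rho$ is bounded, and any limit point serves as $G$. More blocks are handled by induction: group all but the first into one, and then conjugate the corresponding block of $G$ by a unitary matrix.

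Now a unitary change of the sterile basis brings $\hat\mu$ to the form $(0,D)$, with $D$ square and $\sigma(D)=\mu$. Then

$$
\mathcal M=\begin{pmatrix}0&0&D\\0&*&*\\D^T&*&*\end{pmatrix},\tag{6}
$$

with blocks of sizes $n,\,k-n,\,n$. Reversing the order of the block columns makes this matrix block triangular. Hence there is a Hermitian $G$ with spectrum $x$ whose first and last diagonal blocks both have spectrum $y/2$.

Let $G'$ be the $2n\times2n$ principal submatrix of $G$ containing these two blocks, and let $z$ be its spectrum. By (e), $x^-\le z\le x^+$. With $\Gamma={\rm diag}(1_n,-1_n)$, the matrix $G'+\Gamma G'\Gamma$ is block diagonal and has spectrum $(y_1,y_1,\dots,y_n,y_n)$. So (c) gives $y\in z_o\boxplus z_e$. Then (a), together with $x^-\le z\le x^+$, gives (4).

To prove sufficiency, we construct a solution near the pseudo–Dirac limit and continue it to arbitrary mass ratios. Passing from sums to products by rescaling is an idea known from Ref. [15]. For $k=n$, the linearized problem is equivalent to one solved in celestial mechanics in Ref. [12].

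Let $\Pi$ be the space of all pairs $(x,y)$ if $k>n$, and the hyperplane $\sum x_i=\sum y_i$ if $k=n$. The ordered solutions of (4) form a convex cone $\mathcal C\subset\Pi$. Let $\mathcal S$ be the set of points attained by real matrices (1) with eigenvalues $(-1)^{i-1}\lambda_i$. It is closed, because $\|\mathcal M\|=\lambda_N$ and eigenvalues and singular values are continuous. We must show that $\mathcal C\subset\mathcal S$.

Call a point of $\Pi$ *generic* if the $x_i$ are distinct, the $y_i$ are distinct, and

$$
\sum_{i\in L}x_i\ne\sum_{i\in I}y_i\qquad\text{whenever}\quad 0<|L|=2|I|<N .\tag{7}
$$

These conditions remove finitely many hyperplanes through the origin. What remains is a union of open convex cones, which we call chambers. The argument has three steps.

*First, generic points are dense in $\mathcal C$.* Since $\mathcal C$ is a convex cone, it suffices to show that it spans $\Pi$. For any strictly increasing $x$, take a direct sum of one–generation see–saws with mass pairs $(\lambda_1,\lambda_2),\dots,(\lambda_{2n-1},\lambda_{2n})$, and $k-n$ unmixed sterile states. By (2), $y_i=x_{2i-1}+x_{2i}$.

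Exchanging $\lambda_{2i}$ and $\lambda_{2i+1}$ in this construction keeps $y$ ordered. In terms of the coordinate vectors $e_i$, it changes $y$ by a nonzero multiple of $e_i-e_{i+1}$ if $i<n$, and of $e_n$ if $i=n<k$. All these points lie in $\mathcal C$, by the necessity already proved, and they span $\Pi$.

*Second, $\mathcal S$ contains a neighbourhood in $\Pi$ of each of its generic points.* Let $\mathcal M$ realize such a point, with eigenvalues $\epsilon_i=\pm\lambda_i$ and real orthonormal eigenvectors $u_i$. A real symmetric variation of $\hat m_s$ gives $\delta x_i=u_i^T\,\delta\mathcal M\,u_i/\epsilon_i$. Suppose that $\sum c_i\,\delta x_i=0$ for all such variations, with some $c_i\neq0$. Put

$$
Z=\sum_i\frac{c_i}{\epsilon_i}\,u_iu_i^T,\qquad C=Z\mathcal M=\sum_ic_i\,u_iu_i^T ,
$$

and label active and sterile blocks by $a$ and $s$. Our supposition says that $Z_{ss}=0$. From (1) we get $C_{sa}=0$ and $C_{ss}=Z_{sa}\hat\mu$. Being symmetric, $C$ is block diagonal.

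Take an eigenvalue $c\ne0$ of $C$, and let $L=\{i:c_i=c\}$. The corresponding eigenspace splits as $E_a\oplus E_s$ and is invariant under $\mathcal M$. Therefore $\hat\mu^TE_a\subset E_s$ and $\hat\mu E_s\subset E_a$. The first map is injective because $\hat\mu$ has rank $n$. The second is injective because $Z_{sa}\hat\mu=c$ on $E_s$. So $\dim E_a=\dim E_s$, and the determinant of $\mathcal M$ on this eigenspace gives

$$
\prod_{i\in L}\lambda_i=\det\big(\hat\mu\hat\mu^T|_{E_a}\big)=\prod_{i\in I}\mu_i^2
$$

for some $I$ with $|L|=2|I|$. By (7) we must have $|L|=N$. This means that $k=n$ and that all $c_i$ are equal.

Thus the variations $\delta x$ fill $\mathbb R^N$ if $k>n$. They fill the hyperplane $\sum\delta x_i=0$ if $k=n$, where $|\det\mathcal M|=\prod\mu_i^2$ is fixed. We can also vary $y$ freely, keeping the singular vectors of $\hat\mu$ fixed. The map $(\hat m_s,y)\mapsto(x,y)\in\Pi$ is therefore a submersion at our matrix. Small variations preserve the signs of the eigenvalues, and the claim follows.

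*Third, $\mathcal S$ meets the chamber of every generic point $(x,y)\in\mathcal C$.* Consider the sublists $x_o$ and $x_e$ of the whole list $x$. Their $n$ smallest entries form $x^-_o$ and $x^-_e$. Their $n$ largest entries form $x^+_o$ and $x^+_e$, in this order if $k-n$ is even and in the opposite order otherwise.

By (4) and (d), we have $y\in p\boxplus q$ for lists $p$ and $q$ which interlace $x_o$ and $x_e$ in the sense of (e). By (a) and (e), there are then real symmetric matrices $P,Q$ with spectra $x_o,x_e$ whose leading $n\times n$ blocks $P',Q'$ have a sum with spectrum $y$.

For $\tau>0$ and $\xi\in\mathbb R^n$, padded with zeros where needed, define

$$
\mathcal M_\tau=\begin{pmatrix}e^{\tau P}&0\\0&-e^{\tau Q}\end{pmatrix},\qquad
v(\xi)=\begin{pmatrix}e^{-\tau P/2}\xi\\ e^{-\tau Q/2}\xi\end{pmatrix}.\tag{8}
$$

Then $v(\xi)^T\mathcal M_\tau v(\xi')=0$ for all $\xi,\xi'$. Take the $n$–dimensional space of the vectors $v(\xi)$ as the active space. In a real orthonormal basis adapted to it, $\mathcal M_\tau$ has the form (1), with eigenvalues $(-1)^{i-1}e^{\tau x_i}$. The Rayleigh quotient of its matrix $\hat\mu\hat\mu^T$ is

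$$
\frac{\|\mathcal M_\tau v(\xi)\|^2}{\|v(\xi)\|^2}
=\frac{\xi^Te^{\tau P}\xi+\xi^Te^{\tau Q}\xi}{\xi^Te^{-\tau P}\xi+\xi^Te^{-\tau Q}\xi}
=1+\tau\,\frac{\xi^T(P'+Q')\xi}{\xi^T\xi}+O(\tau^2),\tag{9}
$$

uniformly in $\xi$. By the min–max principle, the logarithms of its squared Dirac masses are $\tau y_i+O(\tau^2)$. So $\mathcal S$ contains a point of the form $\tau\,(x,\,y+O(\tau))$. For small $\tau$ this point lies in the chamber of $(x,y)$, because that chamber is an open cone.

The intersection of $\mathcal S$ with this chamber is now nonempty, open and relatively closed. Since the chamber is connected, it lies entirely in $\mathcal S$. Hence $\mathcal S$ contains all generic points of $\mathcal C$ and, being closed, all of $\mathcal C$. This completes the proof of A.

For $k=n$, an orthogonal rotation of the sterile fields also makes $\hat\mu$ symmetric. The real symmetric blocks used in Ref. [2] thus lose no spectra, provided $\hat m_s$ is allowed to be indefinite.

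We turn to the leading–order formula, Eq. (18) of Ref. [2],

$$
\hat m_I=-\hat\mu\,\hat m_s^{-1}\hat\mu^T .\tag{10}
$$

Write the inequalities (4) as products, and rename $\lambda_1,\dots,\lambda_N$ as $m_1,\dots,m_n,M_1,\dots,M_k$. Each inequality compares $r$ squared Dirac masses with $2r$ masses. Call it *balanced* if exactly $r$ of these are heavy masses $M_j$.

**B.** *Positive lists $m,M,\mu$ are the singular values of matrices $\hat m_I,\hat m_s,\hat\mu$ related by (10) if and only if they satisfy the balanced inequalities. The matrices can then be chosen real.*

Indeed, for $R>0$ we have

$$
\begin{pmatrix}0&\sqrt R\,\hat\mu\\ \sqrt R\,\hat\mu^T&R\,\hat m_s\end{pmatrix}
=W\begin{pmatrix}\hat m_I&0\\0&R\,\hat m_s\end{pmatrix}W^T,\qquad
W=\begin{pmatrix}1&R^{-1/2}\hat\mu\,\hat m_s^{-1}\\0&1\end{pmatrix}.\tag{11}
$$

As $R\to\infty$, $W\to1$. The masses of (11) are therefore $m_i$ and $RM_j$, up to factors tending to 1. In an inequality with $h$ heavy masses, the ratio of the Dirac side to the other side scales as $R^{r-h}$. Applying A and taking the limit gives the balanced inequalities.

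Applied to any single example, the same argument shows that $h\le r$ throughout the first system in (4), and $h\ge r$ throughout the second. Consequently, for any positive lists, the masses $(m,RM)$ and Dirac masses $\sqrt R\,\mu$ satisfy every unbalanced inequality once $R$ is large.

Suppose now that the balanced inequalities hold. For large $R$, Statement A gives a real matrix with masses $(m,RM)$ and blocks $\sqrt R\,\hat\mu_R$ and $R\,\hat m_{s,R}$, where $\sigma(\hat\mu_R)=\mu$. Dividing this matrix by $R$ shows that $\sigma(\hat m_{s,R})\to M$. Along a subsequence, $\hat\mu_R$ and $\hat m_{s,R}$ converge. By (11), their limits give $\sigma(\hat m_I)=m$. This proves B.

To describe the decoupling exactly, let $U$ be unitary with $U^T\mathcal MU={\rm diag}(m,M)$, where $m$ and $M$ are again physical masses. Write the first $n$ rows of $U$ as $(V,\Theta)$, with $V$ square. The singular values of $V$ are the cosines of the *active–sterile mixing angles* $\theta_1\le\dots\le\theta_n$. In particular, $\sum_{\alpha,j}|\Theta_{\alpha j}|^2=\sum_i\sin^2\theta_i$.

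**C.** *Positive masses $m,M$ and angles $0<\theta_i<\pi/2$ belong to some matrix (1) if and only if the balanced inequalities hold after the substitution $\mu_i\to\tan\theta_i$, $M_j\to1/M_{k+1-j}$. The matrix can then be chosen real.*

To see this, we use the familiar exact relation [16] expressing that the active block vanishes, $V\,{\rm diag}(m)\,V^T+\Theta\,{\rm diag}(M)\,\Theta^T=0$. With $T=V^{-1}\Theta$, this relation and unitarity give

$$
{\rm diag}(m)=-T\,{\rm diag}(M)\,T^T,\qquad TT^\dagger=(V^\dagger V)^{-1}-1 .\tag{12}
$$

So $T$ has singular values $\tan\theta_i$, and necessity follows from B.

Conversely, B provides a real $T$ with singular values $\tan\theta_i$ and a real symmetric $S$ such that $\sigma(S)=M$ and $\sigma(TST^T)=m$. Put $C_1=(1+TT^T)^{-1/2}$, $C_2=(1+T^TT)^{-1/2}$ and

$$
O=\begin{pmatrix}C_1&C_1T\\-C_2T^T&C_2\end{pmatrix},\qquad
\mathcal M=O\begin{pmatrix}-TST^T&0\\0&S\end{pmatrix}O^T .\tag{13}
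$$

The matrix $O$ is orthogonal, and the active block of $\mathcal M$ is $C_1(-TST^T+TST^T)C_1=0$. The masses are $m$ and $M$, and $C_1$ has singular values $\cos\theta_i$. This proves C.

For three active neutrinos everything can be written out. The Horn triples with $r=1$ are $(\{i\},\{j\},\{i+j-1\})$. With $r=2$ they are $(12,12,12)$, $(12,13,13)$, $(13,12,13)$, $(12,23,23)$, $(23,12,23)$ and $(13,13,23)$, and there is one with $r=3$. For every $k\ge3$, the first system in (4) becomes

$$
\begin{aligned}
\mu_1^2&\ge\lambda_1\lambda_2,\\
\mu_2^2&\ge\max(\lambda_1\lambda_4,\ \lambda_2\lambda_3),\\
\mu_3^2&\ge\max(\lambda_1\lambda_6,\ \lambda_2\lambda_5,\ \lambda_3\lambda_4),\\
\mu_1^2\mu_2^2&\ge\lambda_1\lambda_2\lambda_3\lambda_4,\\
\mu_1^2\mu_3^2&\ge\lambda_1\lambda_2\max(\lambda_3\lambda_6,\ \lambda_4\lambda_5),\\
\mu_2^2\mu_3^2&\ge\max(\lambda_1\lambda_3\lambda_4\lambda_6,\ \lambda_2\lambda_3\lambda_4\lambda_5,\ \lambda_1\lambda_2\lambda_5\lambda_6),\\
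\mu_1^2\mu_2^2\mu_3^2&\ge\lambda_1\lambda_2\lambda_3\lambda_4\lambda_5\lambda_6 .
\end{aligned}\tag{14}
$$

The second system follows by the replacements $\lambda_i\to\lambda_{N+1-i}$ and $\mu_i\to\mu_{4-i}$, with $\ge$ and $\max$ changed to $\le$ and $\min$.

For $k=3$ the two inequalities with $r=3$ give an equality, which reduces those with $r=2$ to those with $r=1$. The complete exact conditions are then

$$
\mu_1^2\mu_2^2\mu_3^2=m_1m_2m_3\,M_1M_2M_3,\tag{15}
$$

$$
\mu_1^2\le m_iM_{4-i}\le\mu_3^2\quad(i=1,2,3),\qquad m_1M_1\le\mu_2^2\le m_3M_3,\tag{16}
$$

$$
m_1m_2\le\mu_1^2,\qquad m_2m_3\le\mu_2^2\le M_1M_2,\qquad \mu_3^2\le M_2M_3 .\tag{17}
$$

Conditions (15) and (16) are the balanced ones. At leading order their necessity also follows from Weyl's elementary inequalities for products. Here they are shown to be sufficient at that order, and to hold exactly for the physical masses.

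Conditions (17) are automatic when $m_3\le\mu_1$ and $\mu_3\le M_1$. In this whole domain, the exact allowed region therefore coincides with the leading–order one. Higher orders of the see–saw expansion change the masses of an individual matrix, but do not move the boundary of the region.

For the angles, put $t_i=\tan^2\theta_i$. With three sterile neutrinos, Statement C gives

$$
t_1t_2t_3=\frac{m_1m_2m_3}{M_1M_2M_3},\qquad
t_1\le\frac{m_i}{M_i}\le t_3\quad(i=1,2,3),\qquad
\frac{m_1}{M_3}\le t_2\le\frac{m_3}{M_1}.\tag{18}
$$

Thus a hierarchy $m_3\ll M_1$ forces two angles to be small, while the third can be arbitrarily close to $\pi/2$. This is the finite–mass form of the rank–one structure discussed in Ref. [7].

With $k\ge4$ sterile neutrinos, put $w_i=m_i/M_{k-3+i}$. The balanced part of (14) gives, for all $i\ne j$,

$$
t_3\ge w_i,\qquad t_2t_3\ge w_iw_j,\qquad t_1t_2t_3\ge w_1w_2w_3,\qquad
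t_2\ge\frac{m_1}{M_k},\qquad t_1t_3\ge\frac{m_1m_2}{M_{k-1}M_k}.\tag{19}
$$

For $k\ge6$ there are no other conditions. For $k=5$ one must add only $t_1\le m_3/M_1$. For $k=4$ one must add only $t_1\le\min(m_2/M_1,\,m_3/M_2)$ and $t_1t_2\le m_2m_3/(M_1M_2)$.

When three sterile masses share a common value $M$, Statement B reduces to

$$
\mu_1^2\le m_1M\le\mu_2^2\le m_3M\le\mu_3^2,\qquad m_1m_2m_3M^3=\mu_1^2\mu_2^2\mu_3^2 .\tag{20}
$$

The solution $m_i=\mu_i^2/M$, found in Eq. (24) of Ref. [2] for real $\hat\mu$ and $\hat m_s$ proportional to the unit matrix, is one corner of this region.

The three–singlet singular–value bounds of Ref. [8] also follow. By (12), the inequalities (20) with $M=1$ apply to the singular values of $T\,{\rm diag}(M_j^{1/2})$, whatever the $M_j$ are. Since $V$ is a contraction, the two smaller singular values of $\Theta\,{\rm diag}(M_j^{1/2})$ are at most $\sqrt{m_1}$ and $\sqrt{m_3}$.

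In conclusion, both consequences of the see–saw, light active neutrinos and their decoupling from heavy ones, are governed by finite lists of inequalities which are exact and cannot be improved. Knowledge of the PMNS matrix does not strengthen them. A unitary rotation of the active indices in (1) gives the unitary polar factor of $V$ any prescribed value, and leaves $\lambda_i$, $\mu_i$ and $\theta_i$ unchanged. We have determined the ranges of the Dirac masses and of the angles separately; their joint range and radiative corrections are not treated here.

Finally, the conditions (4) are homogeneous in the logarithms. If $(\lambda_i,\mu_i)$ is attainable, so is $(\lambda_i^\tau,\mu_i^\tau)$ for every $\tau>0$. Hence the pseudo–Dirac regime, considered at the end of Ref. [2] as an alternative to the see–saw, already determines every spectrum that the see–saw can produce.
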